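\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfe}{\mathsf e}
\newcommand{\rme}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dmu}{\,\mathrm d\mu_\eps}
\newcommand{\ls}{|\partial\phi|}
\newcommand{\calI}{\mathcal I}
\newcommand{\calE}{\mathcal E}
\newcommand{\ini}{\bar u}
\newcommand{\AC}{\mathrm{AC}}

\begin{document}

\title[Sharp error estimates for the WED principle]{Sharp error estimates for the Weighted Energy-Dissipation principle in metric spaces}
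\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rossi, Savar\'e, Segatti, and Stefanelli proved that, under a compactness assumption, the minimizers of the Weighted Energy-Dissipation functional
\[
\calI_\eps[u]=\int_0^\infty \rme^{-t/\eps}\Big(\frac12|u'|^2(t)+\frac1\eps\phi(u(t))\Big)\dd t
\]
converge along subsequences to curves of maximal slope. We show that, if $\phi$ generates an EVI gradient flow, then no compactness is needed: the whole family of exact or approximate minimizers converges locally uniformly, for every initial datum for which the problem is feasible. The error is $O(\sqrt\eps)$ for data with finite slope and $O(\sqrt{\eps|\log\eps|})$ for data with finite energy, with constants independent of the space. Both rates are optimal, already among smooth convex functions on complete Riemannian surfaces. The same examples show that the order $1/2$ obtained by Muratori and Savar\'e for Minimizing Movements is optimal. In Hadamard spaces the sharp rates are $\eps$ and $\sqrt\eps$.
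\end{abstract}

\maketitle

\section{Introduction}

The variational approach to elliptic regularization goes back to \textsc{Ilmanen} \cite{Ilm} and was taken up again by \textsc{Mielke \& Ortiz} \cite{MO}; a survey is \cite{Ste}. To approximate the gradient flow of an energy $\phi$, one minimizes the \emph{Weighted Energy-Dissipation} (WED) functional
\begin{equation}\label{wed}
\calI_\eps[u]:=\int_0^\infty\Big(\frac\eps2|u'|^2+\phi(u)\Big)\dmu,\qquad \dd\mu_\eps(t):=\frac{\rme^{-t/\eps}}\eps\dd t,
\end{equation}
among the curves issuing from a datum $\ini$, and then lets $\eps\downarrow0$. For $\lambda$-convex energies in Hilbert spaces and a finite time horizon, \textsc{Mielke \& Stefanelli} \cite{MiSt} proved convergence with an error bound of order $\eps^{1/2}$.

The theory in a metric space $(X,\sfd)$ is due to \textsc{Rossi, Savar\'e, Segatti, \& Stefanelli} \cite{RSSS}. Their main result, \cite[Thm.~3.6]{RSSS}, requires data with finite energy and compactness of the bounded subsets of the sublevels of $\phi$ in an auxiliary topology. It yields a subsequence of minimizers converging pointwise in that topology. The limit is a curve of maximal slope if the relaxed slope is an upper gradient. \textsc{Gobbino \& Quattrocchi} \cite{GQ} have replaced the last condition by continuity assumptions on the energy and its slope, retaining compactness and subsequences. \textsc{Lin, Segatti, Sire, \& Wang} \cite{LSSW} have applied the method to the heat flow of harmonic maps into CAT(0) spaces. These convergence theorems give no rate.

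More is known for the Minimizing Movement scheme with time step $\tau$. For data with finite slope the error is $O(\tau)$ in Hilbert spaces \cite{Rul}, under the convexity hypothesis of \cite[Ch.~4]{AGS}, and on certain singular cones \cite{Las}. \textsc{Muratori \& Savar\'e} \cite{MuSa} proved that it is $O(\sqrt\tau)$ in every metric space in which $\phi$ generates a flow $(\sfS_t)_{t\ge0}$ satisfying the \emph{Evolution Variational Inequality} (EVI). This framework includes $\lambda$-convex energies in Hilbert and Hadamard spaces, the usual drift-diffusion equations in Wasserstein spaces, and heat flows on RCD spaces. The purpose of this paper is to determine the exact rates of the WED approximation in the same framework.

\subsubsection*{\bf Main results}
Here is a simplified form of the results stated in Section \ref{ss:main}.

\begin{theorem}\label{thm:intro}
Suppose that $\phi$ generates an $\mathrm{EVI}_0$ flow. Let $16\eps\le T$, let $u_\eps$ minimize $\calI_\eps$ with datum $\ini\in D(\phi)$, and set $E:=\phi(\ini)-\phi(\sfS_T\ini)$. Then, with a universal constant $C$,
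\[
\sup_{t\in[0,T]}\sfd(u_\eps(t),\sfS_t\ini)\le C\min\Big\{\sqrt{\eps T}\,\ls(\ini),\ \sqrt{\eps\log(T/\eps)\,E}\Big\}.
\]
Neither rate can be improved. If $X$ is a Hadamard space, the right-hand side can be replaced by $\min\{\eps\ls(\ini),\,2\sqrt{\eps E}\}$, and these rates are again optimal.
\end{theorem}

The full statements allow any convexity parameter $\lambda$ and data with infinite energy. They also cover approximate minimizers, which exist without any compactness.

The EVI hypothesis is not implied by those of \cite{RSSS}, so our results do not replace \cite[Thm.~3.6]{RSSS} for general nonconvex energies. However, the hypotheses of that theorem alone cannot give convergence of the whole family. For $\phi(x,y)=-x$ on $\R^2$ with the maximum norm, every curve $(t,y(t))$ with $y$ $1$-Lipschitz is a minimizer for every $\eps$.

\subsubsection*{\bf The analysis in flat and in curved spaces}
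For a smooth energy on a Hilbert space, a minimizer solves $u'+\nabla\phi(u)=\eps u''$. The right-hand side has size $\sqrt\eps$ in $L^2$, but it is a time derivative and largely cancels upon integration. This suggests first-order convergence, and one might expect the same order for every EVI flow. That expectation is false. On the surfaces of Section \ref{s:opt} the minimizer keeps turning in the same direction, and no cancellation occurs.

In a metric space neither $u''$ nor the Euler--Lagrange equation is available. We compare instead the value function $V_\eps$ of the WED problem with the energy averaged along the flow, $\Phi(z):=\int\phi(\sfS_sz)\dmu(s)$. For $\lambda=0$ there holds
\[
\Phi\le V_\eps\le\tfrac12(\phi+\Phi).
\]
These two bounds come from ideas in \cite[Thm.~5.2, Prop.~5.4]{RSSS}. The new observation is that \emph{the gap $V_\eps-\Phi$ decreases along minimizers, and its rate of decrease controls how fast they drift away from the flow} (Proposition \ref{prop:gap}). To prove it we regularize the minimizer by the flow, a device familiar from \cite{DS,MTV}, and use a one-step comparison in the spirit of \cite[Secs.~4, 5]{MuSa}.

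\subsubsection*{\bf Plan of the paper}
\underline{Section \ref{s:setup}} collects the facts on EVI flows that we need, and \underline{Section \ref{s:wed}} states the main results. The gap $V_\eps-\Phi$ is studied in \underline{Section \ref{s:value}}, and the error estimates and the convergence theorem are proved in \underline{Section \ref{s:proof}}. \underline{Section \ref{s:npc}} deals with Hadamard spaces, \underline{Section \ref{s:opt}} with optimality, and \underline{Section \ref{s:appl}} with applications.

\section{Setup and preliminary results}\label{s:setup}

Let $(X,\sfd)$ be a complete metric space and let $\phi:X\to(-\infty,\infty]$ be proper and lower semicontinuous, with domain $D=D(\phi)$. We refer to \cite{AGS} for absolutely continuous curves, the metric derivative $|u'|$, and the descending slope $\ls$, which is $\infty$ outside $D$.

\subsection{Recaps on EVI flows}
We fix $\kappa\ge0$ and assume throughout that $\phi$ generates an $\mathrm{EVI}_\lambda$ flow with $\lambda=-\kappa$. Positive values of $\lambda$ are covered by $\kappa=0$.

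\begin{property}[Standing assumption]\label{ass}
There are maps $\sfS_t:\overline D\to\overline D$, $t\ge0$, such that every curve $t\mapsto \sfS_tz$ is continuous, starts from $z$, lies in $D$ for $t>0$, and satisfies
\begin{equation}\label{evi}
\frac{\mathrm d^+}{\mathrm dt}\,\frac12\sfd^2(\sfS_tz,v)\le\phi(v)-\phi(\sfS_tz)+\frac\kappa2\sfd^2(\sfS_tz,v)\quad\text{for all }t>0,\ v\in D,
\end{equation}
where $\mathrm d^+/\mathrm dt$ is the upper right derivative.
\end{property}

Set $\sfE(s):=\int_0^s\rme^{-\kappa r}\dd r$, so that $1/s\le1/\sfE(s)\le1/s+\kappa$.

\begin{proposition}[{\cite[Thm.~3.5]{MuSa}}]\label{prop:evi}
The maps $\sfS_s$ form a semigroup, and the following holds for $z,w\in\overline D$, $v\in D$, and $s>0$.
\begin{enumerate}
\item[(S1)] $\sfd(\sfS_sz,\sfS_sw)\le\rme^{\kappa s}\sfd(z,w)$.
\item[(S2)] The maps $s\mapsto\sfS_sz$ and $s\mapsto\phi(\sfS_sz)$ are locally Lipschitz in $(0,\infty)$, and $\phi(\sfS_sz)\to\phi(z)$ as $s\downarrow0$. Moreover $\ls(\sfS_sz)\le\rme^{\kappa s}\ls(z)$ and
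\[
-\frac{\mathrm d}{\mathrm ds}\phi(\sfS_sz)=|(\sfS_\cdot z)'|^2(s)=\ls^2(\sfS_sz)\quad\text{for a.a. }s>0.
\]
\item[(S3)] $\displaystyle\frac{\rme^{-\kappa s}}{2\sfE(s)}\sfd^2(\sfS_sz,v)+\phi(\sfS_sz)+\frac{\sfE(s)}2\ls^2(\sfS_sz)\le\phi(v)+\frac1{2\sfE(s)}\sfd^2(z,v)$.
\end{enumerate}
\end{proposition}

In particular, the trajectories starting in $D$ are curves of maximal slope. If $\ls(z)<\infty$, then $\sfd(\sfS_sz,z)\le s\rme^{\kappa s}\ls(z)$, and letting $s\downarrow0$ in (S3) gives
\begin{equation}\label{global}
\phi(v)\ge\phi(z)-\ls(z)\,\sfd(v,z)-\frac\kappa2\sfd^2(v,z)\quad\text{for all }v\in X.
\end{equation}
Hence $\phi$ is quadratically bounded from below, and $\ls$ is lower semicontinuous on $D$. By (S3), $\ls\circ\sfS_s$ is bounded on bounded sets, locally uniformly in $s>0$. By \eqref{global}, $(s,z)\mapsto\phi(\sfS_sz)$ is then continuous on $(0,\infty)\times\overline D$.

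\subsection{The distance of a curve from the flow}

\begin{lemma}\label{le:drift}
Let $w\in\AC^2([0,T];\overline D)$ with $\ls\circ w$ bounded, and let $a\in L^2(0,T)$ satisfy $a\ge|w'|$. Then $\phi\circ w$ is absolutely continuous, and
\[
e^2:=a^2+\ls^2(w)+2(\phi\circ w)'
\]
is nonnegative a.e. Its square root $e$ satisfies, for all $t\in[0,T]$ and $v\in D$,
\begin{gather}
\sfd(w(t),\sfS_tw(0))\le\rme^{\kappa t}\int_0^te(r)\dd r,\label{drift1}\\
\Big(\frac12\sfd^2(w,v)\Big)'\le\phi(v)-\phi(w)+\frac\kappa2\sfd^2(w,v)+e\,\sfd(w,v)\quad\text{a.e.}\label{drift2}
\end{gather}
\end{lemma}

\begin{proof}
Absolute continuity follows from \eqref{global}. Fix $t$ at which $|w'|$ and $(\phi\circ w)'$ exist and $|w'|\le a$, and put $z=w(t)$. By (S3) with $v=w(t+h)$,
\begin{align*}
\rme^{-\kappa h}\sfd^2(\sfS_hz,w(t+h))\le{}&\sfd^2(z,w(t+h))+2\sfE(h)\big(\phi(w(t+h))-\phi(z)\big)\\
&+2\sfE(h)\big(\phi(z)-\phi(\sfS_hz)\big)-\sfE(h)^2\ls^2(\sfS_hz).
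\end{align*}
By (S2) and lower semicontinuity, $\ls(\sfS_hz)\to\ls(z)$ as $h\downarrow0$. The second line therefore equals $h^2\ls^2(z)+o(h^2)$. It follows that $e^2(t)\ge0$ and
\begin{equation}\label{onestep}
\sfd(w(t+h),\sfS_hw(t))\le h\,e(t)+o(h).
\end{equation}
By \eqref{onestep} and (S1), the absolutely continuous function $f(t)=\sfd(w(t),\sfS_tw(0))$ satisfies $f'\le\kappa f+e$, which gives \eqref{drift1}. Combining \eqref{onestep} with the bound for $\sfd^2(\sfS_hw(t),v)$ given by (S3) yields \eqref{drift2}.
\end{proof}

\subsection{The exponential measure}
Integrals with respect to $\mu_\eps$ are taken over $(0,\infty)$. For $u\in\AC^2_{\rm loc}([0,\infty);X)$ with $|u'|\in L^2(\mu_\eps)$, set
\[
K(t):=\int|u'|^2(t+s)\dmu(s),\qquad\text{so that}\qquad\eps K'=K-|u'|^2\ \text{ a.e.}
\]
With $\Delta(s):=\sfd(u(t+s),u(t))$ we have
\begin{equation}\label{poinc}
\int\Delta\dmu\le\eps\sqrt{K(t)},\qquad\int\frac{\Delta^2(s)}s\dmu(s)\le\eps K(t),\qquad\int\Delta^2\dmu\le4\eps^2K(t).
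\end{equation}
The first two bounds follow from the Cauchy--Schwarz inequality and Fubini's theorem. The third follows from the Poincar\'e inequality $\int f^2\dmu\le4\eps^2\int|f'|^2\dmu$ for $f(0)=0$ \cite[Lemma 2.9]{RSSS}.

\section{The WED problem and the main results}\label{s:wed}

\subsection{Exact and approximate minimizers}
Let $\mathscr C_\eps(\ini)$ be the set of all $u\in\AC^2_{\rm loc}([0,\infty);X)$ with $u(0)=\ini$ and $|u'|\in L^2(\mu_\eps)$. By \eqref{global} and \eqref{poinc}, $\calI_\eps$ is well defined on this set, with values in $(-\infty,\infty]$. The \emph{value function} is
\[
V_\eps(\ini):=\inf\{\calI_\eps[u]:u\in\mathscr C_\eps(\ini)\}\le\phi(\ini).
\]
We call $\ini$ \emph{feasible} if $V_\eps(\ini)<\infty$. A curve with $\calI_\eps[u]<\infty$ lies in $D$ for a.a.\ $t$, hence in $\overline D$ for all $t$. Its remaining cost $W(t):=\calI_\eps[u(t+\cdot)]$ is locally absolutely continuous, and
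\begin{equation}\label{ode}
-W'=\frac12|u'|^2+\frac{\phi(u)-W}\eps\quad\text{a.e.}
\end{equation}
From now on we fix $T>0$ and assume
\begin{equation}\label{small}
16\Lambda\eps\le1,\qquad\text{where }\Lambda:=\kappa+1/T.
\end{equation}
For a feasible datum $\ini$ we write
\[
m:=\phi(\sfS_T\ini),\qquad\calE:=V_\eps(\ini)-m\le\phi(\ini)-\phi(\sfS_T\ini).
\]

\begin{lemma}\label{le:coerc}
If $u\in\mathscr C_\eps(\ini)$ and $\calI_\eps[u]<\infty$, then for all $t\ge0$
\begin{equation}\label{coerc}
W(t)\ge m+\frac1{2\Lambda}\ls^2(\sfS_T\ini)+\frac\eps4K(t)-\Lambda\,\sfd^2(\ini,u(t)).
\end{equation}
In particular $\calE\ge0$.
\end{lemma}

\begin{proof}
By (S3), $\phi(v)\ge m+\frac1{2\Lambda}\ls^2(\sfS_T\ini)-\frac\Lambda2\sfd^2(\ini,v)$. Take $v=u(t+s)$ and integrate in $s$. By \eqref{poinc}, $\int\sfd^2(\ini,u(t+s))\dmu(s)\le2\sfd^2(\ini,u(t))+8\eps^2K(t)$, and we conclude by \eqref{small}.
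\end{proof}

\begin{definition}
Let $\eta\ge0$. A curve $u\in\mathscr C_\eps(\ini)$ with $\calI_\eps[u]<\infty$ is \emph{$\eta$-minimal on $[0,T]$} if
\[
W(t)\le V_\eps(u(t))+\eps\eta\quad\text{for all }t\in[0,T].
\]
\end{definition}

Following $u$ up to time $t$ and an arbitrary competitor afterwards, we find
\[
V_\eps(\ini)\le\calI_\eps[u]-\rme^{-t/\eps}\big(W(t)-V_\eps(u(t))\big).
\]
Thus every curve with $\calI_\eps[u]\le V_\eps(\ini)+\eps\eta\,\rme^{-T/\eps}$ is $\eta$-minimal on $[0,T]$. In particular, $\eta$-minimal curves exist for every $\eta>0$ and every feasible datum, and minimizers are $0$-minimal on every interval.

The next identity is the inner variation formula of \cite[Prop.~4.3]{RSSS}. We include a proof because we do not assume compactness.

\begin{lemma}\label{le:inner}
If $u$ is a minimizer, then $\phi(u)-W=\frac\eps2|u'|^2$ and $W'=-|u'|^2$ a.e.
\end{lemma}

\begin{proof}
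Let $t$ be a Lebesgue point of $|u'|^2$ and $\phi\circ u$ at which \eqref{ode} holds, and let $\theta>0$. Run through $u|_{[t,t+h]}$ in time $\theta h$ and then follow $u$. This is a competitor for $V_\eps(u(t))=W(t)$, of cost
\[
W(t)+h\Big(\frac{|u'|^2}{2\theta}+\theta\,\frac{\phi(u)-W}\eps+W'\Big)(t)+o(h).
\]
The bracket is thus nonnegative, and it vanishes at $\theta=1$ by \eqref{ode}. Hence its derivative in $\theta$ vanishes there as well.
\end{proof}

\subsection{The main results}\label{ss:main}

\begin{theorem}[Error estimates]\label{thm:rate}
Assume Property \ref{ass} and \eqref{small}. There is a constant $C$, depending only on $\kappa T$, such that every $u\in\mathscr C_\eps(\ini)$ which is $\eta$-minimal on $[0,T]$ satisfies
\begin{align}
\sup_{t\in[0,T]}\sfd^2(u(t),\sfS_t\ini)&\le C\big(\eps T\,\ls^2(\ini)+T^2\eta\big),\label{rate1}\\
\sup_{t\in[0,T]}\sfd^2(u(t),\sfS_t\ini)&\le C\big(\eps\log(T/\eps)\,\calE+T^2\eta\big).\label{rate2}
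\end{align}
\end{theorem}

\begin{theorem}[Convergence]\label{thm:conv}
Assume Property \ref{ass}. Let $\ini_\eps\to\ini$ and $\eta_\eps\to0$ as $\eps\downarrow0$, with
\begin{equation}\label{data}
\limsup_{\eps\downarrow0}\eps V_\eps(\ini_\eps)\le0.
\end{equation}
If $u_\eps\in\mathscr C_\eps(\ini_\eps)$ is $\eta_\eps$-minimal on $[0,T]$, then $\sup_{t\in[0,T]}\sfd(u_\eps(t),\sfS_t\ini)\to0$.
\end{theorem}

\begin{remark}
Condition \eqref{data} holds if the energies $\phi(\ini_\eps)$ are bounded from above. It also holds for $\ini_\eps\equiv\ini$ as soon as $\ini$ is feasible for some $\eps_0$. Indeed, if $w\in\mathscr C_{\eps_0}(\ini)$ has finite cost and $\eps\le\eps_0$, then
\[
\eps V_\eps(\ini)\le\int_0^\infty\rme^{-t/\eps}\big(\eps_0|w'|^2+\phi^+(w)\big)\dd t\to0
\]
by dominated convergence. Finally, by (S3), it holds for every $\ini\in\overline D$ with the choice $\ini_\eps=\sfS_\eps\ini$.
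\end{remark}

Recall that a \emph{Hadamard space} is a complete CAT(0) space. In such a space every proper, lower semicontinuous, geodesically $(-\kappa)$-convex functional has Property \ref{ass} \cite{May}, \cite[Thm.~4.0.4]{AGS}.

\begin{theorem}[Hadamard spaces]\label{thm:npc}
Let $X$ be a Hadamard space, let $\phi$ be geodesically $(-\kappa)$-convex, and assume \eqref{small}. For every feasible $\ini$ there is a unique minimizer $u_\eps\in\mathscr C_\eps(\ini)$, and
\[
\sfd(u_\eps(t),\sfS_t\ini)\le\rme^{4\kappa t}\min\Big\{\frac{\eps\,\ls(\ini)}{1-6\kappa\eps},\ 2\sqrt{\eps\calE}\Big\}\quad\text{for all }t\ge0.
\]
\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}
Consider either of the following pairs of a rate and a normalization:
\begin{enumerate}
\item[(a)] $\mathsf r(\eps)=\sqrt\eps$ and $\ls(\ini)\le1$;
\item[(b)] $\mathsf r(\eps)=\sqrt{\eps\log(1/\eps)}$ and $\phi(\ini)-\phi(\sfS_1\ini)\le1$.
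\end{enumerate}
There is a universal constant $c>0$ such that the following holds.
\begin{enumerate}
\item For every $\eps\in(0,2^{-16}]$ there are a smooth complete Riemannian metric on $\R^2$, a smooth, Lipschitz, geodesically convex $\phi$, and a normalized datum $\ini$ such that minimizers exist and each of them satisfies
\[
\sfd(u_\eps(1),\sfS_1\ini)\ge c\,\mathsf r(\eps).
\]
If $\eps=1/n$, the same bound holds with $u_\eps(1)$ replaced by $z_n$, whenever $z_0=\ini$ and each $z_{j+1}$ minimizes $\frac1{2\eps}\sfd^2(z_j,\cdot)+\phi$.
\item Let $\varrho(\eps)>0$ tend to $0$ as $\eps\downarrow0$. There are a single system $(X,\sfd,\phi)$ having Property \ref{ass} with $\kappa=0$, and a normalized datum $\ini$, such that minimizers exist for all $\eps\le1/16$ and every choice of them satisfies
\[
\limsup_{\eps\downarrow0}\frac{\sfd(u_\eps(1),\sfS_1\ini)}{\varrho(\eps)\,\mathsf r(\eps)}=\infty.
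\]
\end{enumerate}
\end{theorem}

In particular, the order $n^{-1/2}$ in the estimate $\sfd(z_n,\sfS_1\ini)\le n^{-1/2}\ls(\ini)$ of \cite[Cor.~5.6]{MuSa} is optimal.

\section{The value function and the averaged flow}\label{s:value}

In this section $u\in\mathscr C_\eps(\ini)$ is $\eta$-minimal on $[0,T]$, and $C$ denotes constants depending only on $\kappa T$.

\subsection{Two-sided comparison}
For $z\in\overline D$ set
\[
\Phi(z):=\int\phi(\sfS_sz)\dmu(s),\qquad\Gamma(z):=\int\ls^2(\sfS_sz)\dmu(s).
\]
Since $2\kappa\eps<1$, (S2) shows that $\Phi(z)>-\infty$. For $z\in D$ it also gives $\Gamma(z)<\infty$ and, by Fubini's theorem, $\phi(z)=\Phi(z)+\eps\Gamma(z)$. Using the flow as a competitor we get
\begin{equation}\label{upper}
V_\eps\le\Phi+\frac\eps2\Gamma=\phi-\frac\eps2\Gamma\quad\text{on }D.
\end{equation}
The central quantity of the proof is the \emph{gap}
\[
H(t):=2\big(W(t)-\Phi(u(t))\big)+4\kappa\eps^2K(t).
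\]

\begin{lemma}\label{le:two}
For every $t\in[0,T]$ the value $\Phi(u(t))$ is finite, $H(t)\ge0$, and
\begin{equation}\label{r}
r(t):=\int\sfd(\sfS_su(t),u(t))\dmu(s)\le\eps\sqrt{K(t)}+2\sqrt{\eps H(t)}.
\end{equation}
Moreover,
\begin{align}
H&\le\eps\Gamma(u)+2\eps\eta+4\kappa\eps^2K&&\text{whenever }u(t)\in D,\label{Hup}\\
-W'&\ge\frac12|u'|^2+\frac12\Gamma(u)-\eta&&\text{a.e. in }(0,T).\label{diss}
\end{align}
\end{lemma}

\begin{proof}
By (S3) with $z=u(t)$ and $v=u(t+s)$,
\[
\frac{\rme^{-\kappa s}}s\sfd^2(\sfS_su(t),u(t+s))+2\phi(\sfS_su(t))\le2\phi(u(t+s))+\Big(\frac1s+\kappa\Big)\sfd^2(u(t),u(t+s)).
\]
By \eqref{poinc}, the $\mu_\eps$-integral of the right-hand side is at most $2W(t)+4\kappa\eps^2K(t)$. Hence $\Phi(u(t))<\infty$ and
\[
\int\frac{\rme^{-\kappa s}}s\sfd^2(\sfS_su(t),u(t+s))\dmu(s)\le H(t).
\]
Since $\int s\rme^{\kappa s}\dmu(s)\le4\eps$, estimate \eqref{r} follows from the Cauchy--Schwarz inequality and \eqref{poinc}. Finally, \eqref{Hup} and \eqref{diss} follow from $W\le V_\eps(u)+\eps\eta$, \eqref{upper}, and \eqref{ode}.
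\end{proof}

\subsection{The gap controls the drift}

\begin{proposition}\label{prop:gap}
The function $H$ is absolutely continuous on $[0,T]$, and there is a nonnegative $\sfe\in L^2(0,T)$ such that
\begin{gather}
H'+\sfe^2\le4\kappa\eps K+2\eta\quad\text{a.e.},\label{key}\\
\sfd(u(t),\sfS_t\ini)\le r(t)+\rme^{\kappa t}\Big(r(0)+\int_0^t\sfe\Big)\quad\text{for all }t\in[0,T].\label{dist}
\end{gather}
Furthermore, for $v\in D$ the function $\rho(t):=\big(\int\sfd^2(\sfS_su(t),v)\dmu(s)\big)^{1/2}$ has an absolutely continuous square, and
\begin{equation}\label{rho}
\Big(\frac12\rho^2\Big)'\le\phi(v)-\Phi(u)+\frac\kappa2\rho^2+\sfe\rho\quad\text{a.e.}
\end{equation}
\end{proposition}

\begin{proof}
For each $s>0$, Lemma \ref{le:drift} applies to $w=\sfS_su$ with $a=\rme^{\kappa s}|u'|$. The resulting function
\[
e_s^2(t)=\rme^{2\kappa s}|u'|^2(t)+\ls^2(\sfS_su(t))+2\partial_t\phi(\sfS_su(t))\ge0
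\]
is jointly measurable in $(s,t)$. Put $\sfe^2:=\int e_s^2\dmu(s)$. Integrate the last identity first over $t\in(t_0,t_1)$ and then with respect to $\mu_\eps$. This is legitimate because $\Phi(u(t_0))$ and $\Phi(u(t_1))$ are finite and $\Gamma(u)\in L^1(0,T)$ by \eqref{diss}. We find that $\sfe\in L^2(0,T)$, that $\Phi\circ u$ is absolutely continuous, and that
\[
\sfe^2=\frac{|u'|^2}{1-2\kappa\eps}+\Gamma(u)+2(\Phi\circ u)'\le-2W'+2(\Phi\circ u)'+4\kappa\eps|u'|^2+2\eta,
\]
where we used \eqref{diss}. On the other hand,
\[
H'=2W'-2(\Phi\circ u)'+4\kappa\eps\big(K-|u'|^2\big).
\]
Adding the two relations gives \eqref{key}.

By the triangle inequality, \eqref{drift1}, and (S1),
\[
\sfd(u(t),\sfS_t\ini)\le\sfd(u(t),\sfS_su(t))+\rme^{\kappa t}\int_0^te_s+\rme^{\kappa t}\sfd(\sfS_s\ini,\ini).
\]
Integrating in $s$ and using $\int e_s\dmu(s)\le\sfe$, we obtain \eqref{dist}.

Finally, $\sfd(\sfS_su(t),v)\le\rme^{\kappa s}\sfd(u(t),v)+\sfd(\sfS_sv,v)$, which is bounded in $L^2(\mu_\eps)$ uniformly in $t\in[0,T]$ by (S2). Hence $\rho^2$ is absolutely continuous, and \eqref{rho} follows by integrating \eqref{drift2} in $s$.
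\end{proof}

\begin{corollary}[A priori estimates]\label{cor:apriori}
With $M:=\calE+2T\eta$ there holds
\begin{equation}\label{apriori}
\int_0^T\Big(|u'|^2+K+\frac H\eps\Big)\dd t+\sup_{[0,T]}\Big(\eps K+H+\frac{r^2}\eps\Big)\le CM.
\end{equation}
\end{corollary}

\begin{proof}
Write $d(t):=\sfd(\ini,u(t))$. Integrating \eqref{diss} and using \eqref{coerc} and $W(0)\le m+\calE+\eps\eta$, we get
\begin{equation}\label{ap1}
\frac12\int_0^t\big(|u'|^2+\Gamma(u)\big)+\frac\eps4K(t)+\frac1{2\Lambda}\ls^2(\sfS_T\ini)\le M+\Lambda d^2(t).
\end{equation}
Moreover $\Lambda d^2(t)\le2\Lambda\int_0^td\,|u'|\le\frac14\int_0^t|u'|^2+4\Lambda^2\int_0^td^2$. Together these give $\Lambda d^2(t)\le M+8\Lambda^2\int_0^td^2$, whence $\Lambda d^2\le M\rme^{8\Lambda T}$ by Gronwall's lemma. The left-hand side of \eqref{ap1} is therefore at most $CM$. Next, $\int_0^TK\le\int_0^T|u'|^2+\eps K(T)\le CM$, and \eqref{Hup} gives $\int_0^TH\le C\eps M$.

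At $t=0$, \eqref{ap1} gives $\ls^2(\sfS_T\ini)\le2\Lambda M$. By (S2),
\[
\Phi(\ini)\ge m-\int_T^\infty\ls^2(\sfS_s\ini)\,\rme^{-s/\eps}\dd s\ge m-2\eps\ls^2(\sfS_T\ini)\ge m-M.
\]
Hence $H(0)\le CM$, and \eqref{key} yields $\sup H\le CM$. The bound on $r$ follows from \eqref{r}.
\end{proof}

\section{Proof of Theorems \ref{thm:rate} and \ref{thm:conv}}\label{s:proof}

\subsection{Proof of Theorem \ref{thm:rate}}
By \eqref{dist} and \eqref{apriori},
\begin{equation}\label{reduce}
\sup_{t\in[0,T]}\sfd^2(u(t),\sfS_t\ini)\le C\eps M+C\Big(\int_0^T\sfe\Big)^2.
\end{equation}

$\vartriangleright$ \eqref{rate1}: We may assume $\ls(\ini)<\infty$. Integrate \eqref{key}, and use $H(T)\ge0$, \eqref{Hup} at $t=0$, and \eqref{apriori}. This gives
\[
\Big(\int_0^T\sfe\Big)^2\le T\int_0^T\sfe^2\le C\big(\eps T\,\Gamma(\ini)+\eps M+T^2\eta\big).
\]
By (S2), $\Gamma(\ini)\le2\ls^2(\ini)$ and $\calE\le T\rme^{2\kappa T}\ls^2(\ini)$. Now \eqref{rate1} follows from \eqref{reduce}.

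$\vartriangleright$ \eqref{rate2}: Let $\ell:=\log(T/\eps)>1$ and $\omega(t):=\min\{t+\eps,T/\ell\}$. Then
\[
\int_0^T\frac{\mathrm dt}\omega\le\log(1+T/\eps)+\ell\le3\ell.
\]
Multiply \eqref{key} by $\omega$ and integrate by parts. Since $H\ge0$ and $0\le\omega'\le1$, \eqref{apriori} gives
\[
\int_0^T\omega\,\sfe^2\le\eps H(0)+\int_0^TH+\frac T\ell\int_0^T(4\kappa\eps K+2\eta)\le C\eps M+\frac{2T^2\eta}\ell.
\]
By the Cauchy--Schwarz inequality, $(\int_0^T\sfe)^2\le C(\eps\ell M+T^2\eta)$. Since $\eps\ell\le T$, we have $\eps\ell M\le\eps\ell\calE+2T^2\eta$, and \eqref{rate2} follows from \eqref{reduce}.\qed

\subsection{Proof of Theorem \ref{thm:conv}}
We show that at time $\sqrt\eps$ the curve is still close to $\ini$, while its remaining cost has dropped enough for \eqref{rate2} to be useful. The argument imitates the proof of the regularizing effect for gradient flows \cite{Bre}.

We use the notation of Section \ref{s:value} for $u=u_\eps$. Here constants may depend on the data but not on $\eps$, and $o(1)$ is uniform in $t$. Since $m=\phi(\sfS_T\ini_\eps)$ converges, \eqref{data} gives $\eps M\to0$.

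Fix $v\in D$. For $t\in[0,\sqrt\eps]$ put $\theta:=t+\eps\le2\sqrt\eps$ and
\[
L:=\frac12\rho^2+\theta\big(W-\phi(v)\big)+\frac{\theta^2}{8\eps}H.
\]
By \eqref{coerc} and \eqref{apriori}, $W(t)\ge m-CtM$, so that $\frac12\rho^2\le L+o(1)$. By (S1), (S2), \eqref{data}, and \eqref{apriori}, we also have $L(0)\le\frac12\sfd^2(\ini,v)+o(1)$.

From \eqref{rho} and $W-\Phi(u)\le H/2$ we get
\[
L'\le\frac H2+\frac\kappa2\rho^2+\Big(\sfe\rho+\frac{\theta^2}{8\eps}H'\Big)+\theta\Big(W'+\frac H{4\eps}\Big).
\]
By \eqref{key} and Young's inequality, the first bracket is at most $2\eps\theta^{-2}\rho^2+2\kappa\eps K+\eta_\eps$. By \eqref{Hup} and \eqref{diss}, the second is at most $\kappa\eps K+2\eta_\eps$. Therefore
\[
L'\le\Big(\kappa+\frac{4\eps}{\theta^2}\Big)\frac{\rho^2}2+C\big(H+\eps K+\eta_\eps\big).
\]
The integral of the last term over $(0,\sqrt\eps)$ is $o(1)$ by \eqref{apriori}. The integral of $\kappa+4\eps\theta^{-2}$ is at most $5$ for small $\eps$. Gronwall's lemma yields
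\begin{equation}\label{layer}
\max\Big\{\frac12\rho^2,\,L\Big\}\le\frac{\rme^5}2\,\sfd^2(\ini,v)+o(1)\quad\text{on }[0,\sqrt\eps].
\end{equation}
Now $\sfd(u,v)\le r+\rho$ and $r=o(1)$. As $v\in D$ can be chosen arbitrarily close to $\ini$, we deduce
\begin{equation}\label{layer2}
\sup_{t\in[0,\sqrt\eps]}\sfd(u_\eps(t),\ini)\to0.
\end{equation}
Setting $z_\eps:=u_\eps(\sqrt\eps)$, we also get from \eqref{layer} that $V_\eps(z_\eps)\le W(\sqrt\eps)\le C\eps^{-1/2}$.

The curve $u_\eps(\sqrt\eps+\cdot)$ is $\eta_\eps$-minimal on $[0,T-\sqrt\eps]$, and $\phi(\sfS_{T-\sqrt\eps}\,z_\eps)\to\phi(\sfS_T\ini)$. Hence \eqref{rate2} gives
\[
\sup_{t\in[\sqrt\eps,T]}\sfd^2\big(u_\eps(t),\sfS_{t-\sqrt\eps}\,z_\eps\big)\le C\big(\sqrt\eps\,|\log\eps|+\eta_\eps\big)\to0.
\]
We conclude by \eqref{layer2}, (S1), and the continuity of $t\mapsto\sfS_t\ini$.\qed

\section{Finer results in Hadamard spaces}\label{s:npc}

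Throughout this section we assume the hypotheses of Theorem \ref{thm:npc}. The two variations used below are standard for maps into CAT(0) spaces \cite{KS}. They are applied to the WED functional of the Dirichlet energy in \cite{LSSW}.

\begin{lemma}\label{le:exist}
For every feasible $\ini$ there is a unique minimizer.
\end{lemma}

\begin{proof}
Let $u_0,u_1\in\mathscr C_\eps(\ini)$ have finite cost. Let $w(t)$ be the midpoint of $u_0(t)$ and $u_1(t)$, and set $f:=\sfd(u_0,u_1)$. The quadrilateral comparison \cite[Sec.~2]{KS} gives $|w'|^2\le\frac12|u_0'|^2+\frac12|u_1'|^2-\frac14|f'|^2$. By the convexity of $\phi$ and the Poincar\'e inequality,
\[
\calI_\eps[w]\le\frac12\calI_\eps[u_0]+\frac12\calI_\eps[u_1]-\frac\eps8(1-4\kappa\eps)\int|f'|^2\dmu.
\]
This proves uniqueness, and shows that a minimizing sequence converges locally uniformly and in $L^2(\mu_\eps;X)$. By \eqref{coerc} its kinetic terms are bounded. Their lower semicontinuity, together with Fatou's lemma and \eqref{global}, shows that the limit is a minimizer.
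\end{proof}

\begin{lemma}\label{le:outer}
The minimizer $u$ satisfies, for every $v\in D$,
\begin{equation}\label{outer}
\Big(\frac12\sfd^2(u,v)\Big)'\le\phi(v)-W-\frac\eps2K+\kappa\,\sfd^2(u,v)+4\kappa\eps^2K\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Let $f:=\frac12\sfd^2(u,v)$, and fix a differentiability point $t$ of $f$. For $h>0$ and $\theta\in(0,1)$ put $\xi(s):=\min\{1,(s-t)^+/h\}$ and $\beta:=1-\theta\xi$. Let $w(s)$ be the point of the geodesic from $v$ to $u(s)$ at distance $\beta(s)\sfd(v,u(s))$ from $v$. Comparison with a Euclidean triangle gives
\[
\sfd^2(w(s_0),w(s_1))\le\beta_0\beta_1\sfd^2(u(s_0),u(s_1))+2(\beta_1-\beta_0)(\beta_1f_1-\beta_0f_0),
\]
where subscripts denote evaluation at $s_0$ and $s_1$. Hence $w\in\mathscr C_\eps(\ini)$, and by the convexity of $\phi$
\[
|w'|^2\le\beta^2|u'|^2+2\beta'(\beta f)',\qquad\phi(w)\le\beta\phi(u)+(1-\beta)\phi(v)+\kappa\beta(1-\beta)f.
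\]
Insert these bounds in $\calI_\eps[w]-\calI_\eps[u]\ge0$, divide by $\theta$, and let $\theta\downarrow0$:
\[
\int\eps\,\xi'f'\dmu\le\int\xi\big(\phi(v)-\phi(u)-\eps|u'|^2+\kappa f\big)\dmu.
\]
Letting $h\downarrow0$ and multiplying by $\rme^{t/\eps}$, we obtain
\[
f'(t)\le\phi(v)-W(t)-\frac\eps2K(t)+\kappa\int f(t+s)\dmu(s).
\]
By \eqref{poinc}, the last integral is at most $\sfd^2(u(t),v)+4\eps^2K(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:npc}]
Write $z(t):=\sfS_t\ini$ and $d:=\sfd(u,z)$. Split $d^2(t+h)-d^2(t)$ by adding and subtracting $\sfd^2(u(t),z(t+h))$. Estimate one part by integrating \eqref{outer} over $(t,t+h)$ with $v=z(t+h)$, and the other by \eqref{evi} with $v=u(t)$. Since $W$, $K$, and $\phi\circ z$ are continuous in $(0,\infty)$, we get
\[
\Big(\frac12d^2\Big)'\le\phi(u)-W-\frac\eps2K+\frac32\kappa d^2+4\kappa\eps^2K\quad\text{a.e.}
\]
By Lemma \ref{le:inner}, the first three terms form an exact derivative:
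\[
\phi(u)-W-\frac\eps2K=\frac\eps2\big(|u'|^2-K\big)=-\frac{\eps^2}2K'.
\]
Thus $Z:=d^2+\eps^2K$ satisfies $Z'\le8\kappa Z$, whence
\[
d(t)\le\rme^{4\kappa t}\,\eps\sqrt{K(0)}.
\]
It remains to bound $K(0)$. By \eqref{coerc}, $\eps K(0)\le4\calE$. If $\ls(\ini)<\infty$, take $v=\ini$ in \eqref{outer}. The right-hand side is continuous, and $\sfd^2(u,\ini)$ is nonnegative and vanishes at $t=0$. Hence
\[
0\le\phi(\ini)-W(0)-\frac\eps2K(0)+4\kappa\eps^2K(0).
\]
On the other hand, \eqref{global} and \eqref{poinc} give
\begin{equation}\label{Wlow}
W(0)\ge\phi(\ini)+\frac\eps2K(0)-\eps\ls(\ini)\sqrt{K(0)}-2\kappa\eps^2K(0).
\end{equation}
Together these yield $(1-6\kappa\eps)\sqrt{K(0)}\le\ls(\ini)$.
\end{proof}

\begin{remark}
Both bounds are sharp up to a constant for $X=\R$. If $\phi(x)=x^2/(2\eps)$, then $u_\eps(t)=\ini\,\rme^{-\gamma t/\eps}$ with $\gamma=(\sqrt5-1)/2$. The error at $t=\eps$ is $(\rme^{-\gamma}-\rme^{-1})|\ini|$, while $\eps\ls(\ini)=\sqrt{2\eps\phi(\ini)}=|\ini|$.
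\end{remark}

\section{Optimality of the rates and proof of Theorem \ref{thm:opt}}\label{s:opt}

We construct a single surface on which, for $\eps=1$, minimizers drift away from the flow at a logarithmic rate in time. Theorem \ref{thm:opt} then follows by scaling.

\subsection{The surface}
Let $N:=2^{13}$ and $\delta:=2^{-28}$. Fix a smooth $h:\R\to\R$ with $0\le h'\le1$ such that
\[
h=0\ \text{ on }(-\infty,0],\qquad h'=1\ \text{ on }[1,N+3],\qquad h'=0\ \text{ on }[N+4,\infty).
\]
For $(x,y)\in\R^2$ write $P:=\rme^x$, $R:=\rme^y$, and $\zeta:=P-R$. We consider the metric $A\,\mathrm dx^2+B\,\mathrm dy^2$ and the energy $\phi$ given by
\[
A:=1+P+\delta h(\zeta),\qquad B:=\frac\delta{32}-\delta^2h(\zeta),\qquad\phi(x,y):=-x.
\]
Since $0\le\delta h\le1/64$, we have
\begin{equation}\label{AB}
1+P\le A\le2+P,\qquad\frac\delta{64}\le B\le\frac\delta{32}.
\end{equation}
Hence the metric is complete, and $\ls^2=1/A\le1$. The Hessian of $\phi$ in these coordinates is the matrix of the Christoffel symbols with upper index $x$:
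\[
\nabla^2\phi=\frac1{2A}\begin{pmatrix}A_x&A_y\\A_y&-B_x\end{pmatrix}=\frac1{2A}\begin{pmatrix}P(1+\delta h')&-\delta Rh'\\-\delta Rh'&\delta^2Ph'\end{pmatrix}.
\]
It is positive semidefinite, because $0\le h'\le1$ and $R<P$ wherever $h'(\zeta)\ne0$. So $\phi$ is geodesically convex, and by the first variation formula its gradient flow has Property \ref{ass} with $\kappa=0$. The flow is $\dot x=1/A$, $\dot y=0$. Along it $y$ is constant and $\dot P\le1$.

Let $P_0\ge2^{16}$ and $\ini:=(\log P_0,\log P_0)$. Then
\begin{equation}\label{datum}
\ls^2(\ini)\le1/P_0,\qquad\phi(\ini)-\phi(\sfS_t\ini)\le\log(1+t/P_0).
\end{equation}
Let $u(t)=(x(t),y(t))$ be either of the following curves starting from $\ini$.
\begin{enumerate}
\item[(W)] A minimizer of $\calI_1$. It exists by \cite[Thm.~3.2]{RSSS}, and it is a smooth solution of the Euler--Lagrange equation $D_t\dot u=\dot u+\nabla\phi(u)$.
\item[(M)] A curve such that $u(n+1)$ minimizes $\frac12\sfd^2(u(n),\cdot)+\phi$ and $u|_{[n,n+1]}$ is a minimal geodesic with constant speed, for every integer $n\ge0$.
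\end{enumerate}

\subsection{The drift}

\begin{lemma}\label{le:speed}
In both cases $\sigma:=A\dot x^2+B\dot y^2$ satisfies
\begin{equation}\label{speed}
\frac1{A+2}\le\sigma\le\dot x\le\frac1A,\qquad B\dot y^2\le\frac4{A^2}.
\end{equation}
\end{lemma}

\begin{proof}
(W) By Lemma \ref{le:inner}, $\sigma=2(\phi(u)-W)$ and $\dot x=\sigma-\dot\sigma/2$. Estimate \eqref{Wlow} uses only \eqref{global} and \eqref{poinc}. Applied to $u(t+\cdot)$, it gives $\sigma\le\ls^2(u)=1/A$. By \eqref{AB} we have $A(\sfS_sz)\le A(z)+1+s$. So \eqref{upper} and Jensen's inequality give
\[
\sigma\ge\Gamma(u)\ge\int_0^\infty\frac{\rme^{-s}\dd s}{A+1+s}\ge\frac1{A+2}.
\]
The Euler--Lagrange equation yields $\ddot\sigma-\dot\sigma=2|D_t\dot u|^2+2\nabla^2\phi(\dot u,\dot u)\ge0$. Since $\sigma$ is bounded, this forces $\dot\sigma\le0$, and so $\dot x\ge\sigma$. Finally, $A\dot x^2\le\sigma\le1/A$ gives $\dot x\le1/A$.

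(M) The curve $u|_{[n,n+1]}$ minimizes $\frac12\int_n^{n+1}|w'|^2+\phi(w(n+1))$ among the curves with $w(n)=u(n)$. Its final velocity is therefore $-\nabla\phi(u(n+1))$. Thus $\sigma\equiv1/A(u(n+1))$, and $\dot x=\sigma$, $\dot y=0$ at the right endpoint. As $\phi\circ u=-x$ is convex on $[n,n+1]$, we have $\dot x\ge\sigma$ there. From $A\sigma^2\le A\dot x^2\le\sigma$ we get $\sigma\le1/A$, and then $\dot x\le1/A$. Hence $\dot P\le1$, and $A(u(n+1))\le A(u(t))+2$ by \eqref{AB}.

In both cases $B\dot y^2=\sigma-A\dot x^2\le\frac1A-\frac A{(A+2)^2}\le\frac4{A^2}$.
\end{proof}

The next result says that $u$ never falls behind the band on which $h'(\zeta)\ne0$, whereas the flow crosses it.

\begin{proposition}\label{prop:surf}
In both cases $\zeta(u(t))\le N+3$ for all $t\ge0$, and
\begin{equation}\label{surf}
\sfd(u(t),\sfS_t\ini)\ge2^{-17}\log\Big(1+\frac t{2P_0}\Big)\quad\text{for all }t\ge P_0.
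\end{equation}
\end{proposition}

\begin{proof}
All functions are evaluated along $u$. By \eqref{AB} and \eqref{speed}, $\dot x\ge1/(P+4)$ and $3/4\le\dot P\le1$. Put
\[
q:=B\dot y,\qquad F:=-\frac12\big(A_y\dot x^2+B_y\dot y^2\big)=\frac\delta2\,Rh'(\zeta)\big(\dot x^2-\delta\dot y^2\big).
\]
In case (W) the Euler--Lagrange equation for $y$ reads $\dot q=q-F$, and $q$ is bounded. In case (M) we have $\dot q=-F$ on $(n,n+1)$, and $q$ vanishes at the right endpoint. So, for $t\in(n,n+1)$,
\begin{equation}\label{q}
q(t)=\int_t^\infty\rme^{t-s}F(s)\dd s\quad\text{in case (W)},\qquad q(t)=\int_t^{n+1}F(s)\dd s\quad\text{in case (M)}.
\end{equation}

\emph{Claim 1: $0\le\dot y\le N/P$, and for $t\in(n,n+1)$}
\begin{equation}\label{push}
\dot y(t)\ge\frac8\rme\int_t^{n+1}Rh'(\zeta)\,\dot x^2\dd s.
\end{equation}
By \eqref{AB} and \eqref{speed}, $\dot x^2$ and $\delta\dot y^2$ are both at most $256/P^2$. Since $Rh'(\zeta)\le P$, we get $|F|\le128\,\delta/P$. As $P$ is increasing, \eqref{q} gives $|q|\le128\,\delta/P$, whence $|\dot y|\le N/P$. This improves the previous bound to
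\[
\delta\dot y^2\le\frac1{4P^2}\le\frac12\dot x^2.
\]
Therefore $F\ge\frac\delta4Rh'(\zeta)\dot x^2\ge0$. The claim now follows from \eqref{q} and $B\le\delta/32$.

In particular $\dot\zeta=\dot P-R\dot y\le1$, and $\dot\zeta\ge-N$ wherever $\zeta\ge0$.

\emph{Claim 2: $\zeta(n)\le N+2$ for every integer $n\ge0$.}
We have $\zeta(0)=0$, and we argue by induction. If $\zeta(n)\le N+1$, then $\zeta(n+1)\le N+2$. If instead $N+1\le\zeta(n)\le N+2$, then $\zeta\in[1,N+3]$ on $[n,n+1]$, so that $h'(\zeta)=1$ there. On this interval $R\ge R(n)$ and $\dot x\ge1/(P(n)+5)$. Moreover $R(n)\ge P(n)-N-2\ge\frac67(P(n)+5)$, because $P(n)\ge2^{16}$. Integrating \eqref{push}, we find
\[
R(n+1)-R(n)\ge R(n)\big(y(n+1)-y(n)\big)\ge\frac4\rme\Big(\frac{R(n)}{P(n)+5}\Big)^2\ge\frac4\rme\cdot\frac{36}{49}>1.
\]
Since $P(n+1)-P(n)\le1$, it follows that $\zeta(n+1)\le\zeta(n)$. This proves Claim 2.

Thus $\zeta\le N+3$ at all times. For $t\ge P_0$ we obtain $R(t)\ge P_0+\frac34t-N-3\ge P_0+\frac t2$, that is, $y(t)-y(0)\ge\log(1+t/(2P_0))$. The flow keeps $y$ constant and $\sqrt B\ge2^{-17}$, so \eqref{surf} follows.
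\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}
$\vartriangleright$ (1): Given $a>0$, replace $\sfd$ by $a\,\sfd$ and $\phi$ by $a^2\phi/\eps$. The slope is multiplied by $a/\eps$, and the flow becomes $\sfS_{t/\eps}$. The minimizers of $\calI_\eps$ for the new system are the curves $u(t/\eps)$ with $u$ as in (W). Its Minimizing Movement iterates with step $\eps$ are the points $u(n)$ with $u$ as in (M). We apply \eqref{datum} and \eqref{surf} with $t=1/\eps$.

In case (a), choose $P_0=1/\eps$ and $a=\sqrt\eps$. The new slope at $\ini$ is at most $1$, and the error at time $1$ is at least $2^{-17}\log(3/2)\sqrt\eps$.

In case (b), choose $P_0=2^{16}$ and $a^2=\eps/\log(1/\eps)$. The new energy drops by at most $1$ on $[0,1]$. The error at time $1$ is at least
\[
2^{-17}a\log\big(1+2^{-17}/\eps\big)\ge c\,a\log(1/\eps)=c\sqrt{\eps\log(1/\eps)}.
\]

$\vartriangleright$ (2): Choose $\eps_k\downarrow0$, $k\ge1$, with $\eps_k\le2^{-16}$ and $\varrho(\eps_k)\le4^{-k}$. Let $(X_k,\sfd_k,\phi_k,\ini_k)$ be the example of part (1) for $\eps_k$, with a constant added so that $\phi_k(\ini_k)=0$. Let $X$ be the space of sequences $z=(z_k)$ at finite distance from $\ini:=(\ini_k)$, where
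\[
\sfd^2(z,w):=\sum_k4^{-k}\sfd_k^2(z_k,w_k),\qquad\phi(z):=\sum_k4^{-k}\phi_k(z_k).
\]
In both cases $\phi_k(\sfS^k_1\ini_k)\ge-1$. By (S3), $\phi_k\ge-1-\frac12\sfd_k^2(\cdot,\ini_k)$, so $\phi$ is well defined and lower semicontinuous. By (S1) and (S2), $\sfd_k(\sfS_t^k\ini_k,\ini_k)\le t+1$, so the componentwise flow acts on $X$ and has continuous trajectories. Summing (S3) over $k$ gives
\[
\tfrac12\sfd^2(\sfS_sz,v)-\tfrac12\sfd^2(z,v)\le s\big(\phi(v)-\phi(\sfS_sz)\big),
\]
which implies Property \ref{ass} with $\kappa=0$. The datum $\ini$ is normalized. This is immediate in case (b), and in case (a) it follows by summing \eqref{global}.

Since $|u'|^2=\sum_k4^{-k}|u_k'|^2$, the WED functional is the weighted sum of those of the factors. For $\eps\le1/16$, \eqref{coerc} with $T=1$ gives $\eps K(0)\le4$ for the minimizers in each factor. They therefore form a curve in $\mathscr C_\eps(\ini)$. It follows that the minimizers in $X$ are exactly the sequences of minimizers in the factors. By part (1),
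\[
\sfd(u_{\eps_k}(1),\sfS_1\ini)\ge c\,2^{-k}\mathsf r(\eps_k)\ge c\,2^k\varrho(\eps_k)\,\mathsf r(\eps_k).
\]
This concludes the proof.\qed

\section{Applications}\label{s:appl}

\subsection{Gradient flows in Wasserstein spaces}
Property \ref{ass} holds for energies on $(\mathscr P_2(\R^n),W_2)$ which are $\lambda$-convex along generalized geodesics \cite[Thm.~11.2.1]{AGS}. These include the drift-diffusion energies of \cite[Sec.~8.2]{RSSS}. It also holds for the entropy on the Wasserstein space over an $\mathrm{RCD}(K,\infty)$ space \cite{AGS14}, which need not be locally compact. In all these cases Theorems \ref{thm:rate} and \ref{thm:conv} give uniform convergence in $W_2$.

To illustrate the case of infinite energy, let $\phi$ be the Boltzmann entropy on $\mathscr P_2(\R^n)$, and let $\ini\in\mathscr P_2(\R^n)$ be arbitrary, for instance a Dirac mass. The convolution $w(t)$ of $\ini$ with the centered Gaussian of covariance $t^2I$ satisfies $|w'|^2\le n$ and $\phi(w(t))\le-n\log t$. Hence $V_\eps(\ini)\le n(2+\log(1/\eps))$ for $\eps\le1$. By \eqref{rate2}, every minimizer approximates the solution of the heat equation, with
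\[
\sup_{t\in[0,T]}W_2(u_\eps(t),\sfS_t\ini)=O\big(\sqrt\eps\,|\log\eps|\big).
\]

The examples of Section \ref{s:opt} are not Wasserstein spaces. We do not know whether, for data with finite slope, the rate improves to $O(\eps)$ for all energies on $\mathscr P_2(\R^n)$ which are convex along generalized geodesics.

\subsection{The heat flow of harmonic maps}
Let $\mathcal M$ be a closed Riemannian manifold and $Y$ a Hadamard space. Then $L^2(\mathcal M;Y)$ is a Hadamard space, on which the Dirichlet energy $\phi\ge0$ is convex and lower semicontinuous \cite{KS,May}. Theorem \ref{thm:npc} turns the convergence proved in \cite[Thm.~1.1]{LSSW} into the estimate
\[
\sup_{t\ge0}\sfd_{L^2}(u_\eps(t),\sfS_t\ini)\le\min\Big\{\eps\,\ls(\ini),\ 2\sqrt{\eps\,\phi(\ini)}\Big\}\quad\text{for every }\eps>0.
\]

\end{document}
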